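\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Arr}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Face Semigroup Algebra via a Bimodule]
{The Quiver Presentation of the Face Semigroup Algebra via a Bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Saliola's theorem on the face
semigroup algebra of a real hyperplane arrangement: the algebra has a
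quadratic quiver presentation determined by the intersection lattice, it
is a Koszul algebra, and its Koszul dual is an incidence algebra. The
span of the faces is made into a bimodule over the face semigroup algebra
and the quiver algebra, and a single element is shown to generate it
freely on both sides. The proof uses no topology and no structure theory
of finite dimensional algebras. The primitive idempotents, the projective
resolutions of the simple modules and the Cartan invariants are obtained
as consequences.
\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

Let $\Arr$ be a finite set of hyperplanes through the origin of
$\mathbb R^d$ and let $k$ be any field. The hyperplanes cut
$\mathbb R^d$ into relatively open cones, the \emph{faces} of $\Arr$, and
these form a monoid $\FF$. Its algebra $k\FF$ is the \emph{face semigroup
algebra} of $\Arr$. Interest in $k\FF$ comes from random walks on the
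chambers of $\Arr$ \cite{BHR,BD,Brown}, and from descent algebras, which
are anti-isomorphic to the algebras of invariants in $k\FF$ when $\Arr$
is a reflection arrangement \cite{Bidigare,Brown}.

The structure of $k\FF$ was determined by Saliola
\cite[Propositions 8.5, 9.4 and 9.6]{Saliola}. Let $\LL$ be the
intersection lattice of $\Arr$ and let $\QQ$ be its Hasse diagram,
directed downwards. Let $B$ be the quotient of the path algebra $k\QQ$
by one relation for each interval of length two, the sum of the paths
through that interval. His theorem states that $k\FF\cong B$, so that
$k\FF$ depends only on $\LL$, and that $k\FF$ is a Koszul algebra whose
Koszul dual is the incidence algebra of the opposite lattice $\LL^*$.

The proof in \cite{Saliola} first constructs primitive idempotents by a
recursion, using Brown's description of the radical. It obtains
projective resolutions from a complex of Brown and Diaconis \cite{BD},
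which is exact because a zonotope is contractible. The quiver is read off
from $\Ext^1$, the relations are counted by $\Ext^2$ and a theorem of
Bongartz \cite{Bongartz}, and the Koszul dual is found using the
semimodularity of $\LL^*$. Margolis, Saliola and Steinberg \cite{MSS}
abstracted this argument to left regular bands that are face posets of
regular cell complexes; see also \cite{Steinberg2024}. Steinberg
\cite{Steinberg2026} recently established their presentation over
$\mathbb Z$, in a paper that develops integral forms of the theorems of
Gabriel and Bongartz. Aguiar and Mahajan \cite[Chapter 15]{AM} take
another route, through a theory of Lie elements and operads for
arrangements.

This article proves the theorem by comparing the two algebras on a
module. The span $M$ of the faces carries a left action of $k\FF$, by a
truncated product, and a commuting right action of $B$, in which an arrow
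sends a face to the difference of the two faces on either side of it. Let
$m$ be a sum of faces, one of each support. The map $a\mapsto a\cdot m$
from $k\FF$ to $M$ is bijective because it is unitriangular. The map
$b\mapsto mb$ from $B$ to $M$ is bijective by a short diagram chase in
one exact sequence, whose exactness is proved by deleting a hyperplane.
The equation
\[
 \varphi(b)\cdot m=mb
\]
then defines an algebra isomorphism $\varphi:B\to k\FF$. The same exact
sequence gives the Koszul property and the $\Ext$-algebra. No idempotent
of $k\FF$ has to be constructed beforehand, and the radical, the theorems
of Gabriel and Bongartz, cell complexes and semimodularity are not used.

Several ingredients are borrowed, although all are proved here. The
summands of $M$ are the Sch\"utzenberger representations of $\FF$, which
appear in \cite[\S6]{Saliola}. The unitriangular map is inverse to the
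change of basis in \cite[Proposition 5.4]{Saliola}, which corresponds to
the $\mathtt Q$-basis of \cite{AM}. The exact sequence and its signs are
those of \cite[\S5]{BD}, and the reading of the relations as
$\partial^2=0$ occurs in \cite{MSS,Steinberg2024}. The deletion argument
is an algebraic form of the invariance of homology under subdivision, in
the spirit of \cite{Zaslavsky}. The contribution of this article is to
combine these through the two-sided generator $m$, which replaces the
representation theory of the earlier proofs.

The article is organized as follows. Section \ref{section: arrangements}
fixes notation. Section \ref{section: bimodule} constructs the bimodule
and Section \ref{section: exact} the exact sequence. The presentation of
$k\FF$ is Theorem \ref{presentation} in Section \ref{section: quiver}.
The Koszul property and the $\Ext$-algebra are Theorems \ref{koszul} and
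\ref{ext} in Section \ref{section: ext}.

\section{Hyperplane Arrangements}
\label{section: arrangements}

This section lists the facts about faces that will be needed.

\subsection{Faces and Flats}

Label the two open half-spaces of each $H\in\Arr$ by $+$ and $-$. Every
point of $\mathbb R^d$ then has a sign $\sigma_H\in\{+,-,0\}$ for each
$H$, and a \emph{face} is the set of all points sharing the signs of some
given point. A \emph{flat} is an intersection of hyperplanes of $\Arr$,
the empty intersection being $\mathbb R^d$. Under inclusion the flats
form the \emph{intersection lattice} $\LL$.

The \emph{support} $\supp(x)$ of a face $x$ is the smallest flat
containing it. A face is open and convex in its support. The set $\FF_X$
of faces of support $X$ is nonempty for every flat $X$, since $X$ is not
a finite union of proper subspaces.

If $Y<X$ are flats, then some $H\in\Arr$ contains $Y$ but not $X$, and
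the flat $X\cap H$ contains $Y$ and has codimension one in $X$. Hence $X$
covers $Y$, written $Y\lessdot X$, iff $Y$ has codimension one in $X$.

\subsection{The Face Semigroup}

For $x,y\in\FF$, the product $xy$ is the face containing $p+tq$, where
$p\in x$, $q\in y$ and $t>0$ is small. Thus $\sigma_H(xy)$ is
$\sigma_H(x)$ if this is nonzero and is $\sigma_H(y)$ otherwise. From
this rule, $\FF$ is a monoid with identity $\bigcap_{H\in\Arr}H$, and
\begin{equation}\label{band}
\begin{gathered}
 \supp(xy)=\supp(x)\vee\supp(y),\\
 xy=x \quad\text{if } \supp(y)\leq\supp(x).
\end{gathered}
\end{equation}

\subsection{The Two Sides of a Face}

Orient every flat, declaring the empty basis of the zero subspace to be
positive. If $Y\lessdot X$, then $X\setminus Y$ has two halves. The
\emph{positive} half consists of the vectors $q$ such that a positive
basis of $Y$ followed by $q$ is a positive basis of $X$.

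For $y\in\FF_Y$ let $y_X^+$ be the face containing $p+tq$, where
$p\in y$, $q$ is in the positive half and $t>0$ is small. Define $y_X^-$
using the negative half. The sign of $y_X^\pm$ on $H$ is that of $y$ if
$H\not\supset Y$. If $H\supset Y$, it is the sign of $q$, which depends
only on the half containing $q$ because $H\cap X$ is $Y$ or $X$. So
$y_X^+$ and $y_X^-$ are well defined faces of support $X$, one in each
half. Moreover, if $u^+$ and $u^-$ are any faces of support $X$ in the
positive and negative halves, then
\begin{equation}\label{sides}
 y_X^\pm=yu^\pm\qquad\text{for all } y\in\FF_Y.
\end{equation}

\section{A Bimodule of Faces}
\label{section: bimodule}

This section defines commuting actions of two algebras on the vector space
\[
 M=\bigoplus_{X\in\LL}k\FF_X.
\]
For each flat $X$ fix $m_X\in k\FF_X$ with coefficients summing to $1$,
for example a single face, and put $m=\sum_X m_X$.

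\subsection{The Left Action}

For faces $x$ and $y$ let $x\cdot y=xy$ if $\supp(x)\leq\supp(y)$, and
let $x\cdot y=0$ otherwise. By \eqref{band} this makes each $k\FF_X$, and
hence $M$, a left $k\FF$-module.

\begin{Lemma}\label{left free}
The map $k\FF\to M$ given by $a\mapsto a\cdot m$ is bijective.
\end{Lemma}

\begin{proof}
If $x\in\FF_X$, then \eqref{band} gives
$x\cdot m=x+\sum_{Y>X}xm_Y$, with $xm_Y\in k\FF_Y$. So the matrix of the
map is unitriangular when the faces are listed by dimension.
\end{proof}

\subsection{The Right Action}

Let $\QQ$ be the quiver with vertex set $\LL$ and one arrow
$\alpha_{YX}:X\to Y$ for each cover $Y\lessdot X$. Write $\eps_X$ for the
path of length zero at $X$. Paths are composed from right to left, so
$\alpha_{YX}=\eps_Y\alpha_{YX}\eps_X$. Let $B$ be the quotient of the
path algebra $k\QQ$ by the ideal generated by the elements
\[
 r_{ZX}=\sum_{Z\lessdot Y\lessdot X}\alpha_{ZY}\alpha_{YX},
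\]
one for each interval $[Z,X]$ of length two in $\LL$.

Make $M$ a right $k\QQ$-module as follows. The path $\eps_X$ acts as the
projection onto $k\FF_X$. The arrow $\alpha_{YX}$ acts by
\[
 y\alpha_{YX}=y_X^+-y_X^-\qquad(y\in\FF_Y)
\]
and kills the faces of any other support.

\begin{Lemma}\label{bimodule}
These actions make $M$ a $(k\FF,B)$-bimodule.
\end{Lemma}

\begin{proof}
\emph{The actions commute.} The left action preserves each $k\FF_X$, so
it suffices to show that $x\cdot(y\alpha_{YX})=(x\cdot y)\alpha_{YX}$ for
$x\in\FF$ and $y\in\FF_Y$. If $\supp(x)\leq Y$, then both sides are
$xyu^+-xyu^-$ by \eqref{sides}. If $\supp(x)\not\leq X$, then both sides
are $0$. In the remaining case $xy$ has support $X$. The right side is
then $0$, and the left side is $xyu^+-xyu^-=xy-xy=0$.

\emph{The relations act as zero.} Let $[Z,X]$ have length two and let
$z\in\FF_Z$. The faces entered by moving a small distance from $z$ inside
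$X$ correspond to the origin, the rays and the sectors cut out in the
plane $X/Z$ by the lines $Y/Z$, where $Z\lessdot Y\lessdot X$. Orient
this plane so that a positive basis of $Z$ followed by a counterclockwise
pair of vectors is a positive basis of $X$. For a ray $\rho$, let
$s(\rho)$ be the adjacent sector on its counterclockwise side minus the
adjacent sector on its clockwise side.

The two rays of $Y/Z$ are $z_Y^+$ and $z_Y^-$. The positive half of
$X\setminus Y$ lies counterclockwise from $z_Y^+$ and clockwise from
$z_Y^-$. Therefore,
\[
 z\alpha_{ZY}\alpha_{YX}=(z_Y^+-z_Y^-)\alpha_{YX}=s(z_Y^+)+s(z_Y^-).
\]
So $zr_{ZX}$ is the sum of $s(\rho)$ over all rays, and this telescopes
to $0$.
\end{proof}

\section{An Exact Sequence}
\label{section: exact}

This section proves that the complex of Brown and Diaconis is exact, by
removing one hyperplane at a time.

Fix $X\in\LL$ and let $\delta_X\in B$ be the sum of all arrows between
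flats contained in $X$. Then $\delta_X^2$ is a sum of relations $r_{ZW}$,
so $\delta_X^2=0$. Put
\[
 C_p(X)=\bigoplus_Y k\FF_Y,\qquad P_p(X)=\bigoplus_Y B\eps_Y,
\]
where $Y$ runs over the flats of codimension $p$ in $X$. Right
multiplication by $\delta_X$, denoted by $\partial$, makes both $C(X)$
and $P(X)$ into complexes. On a face $y$ of support $Y\leq X$,
\[
 \partial y=\sum_{Y\lessdot W\leq X}(y_W^+-y_W^-).
\]
Let $\eta:C_0(X)=k\FF_X\to k$ send each face to $1$. Then
$\eta\partial=0$.

\begin{Proposition}\label{exact}
For every $X\in\LL$ the following sequence is exact.
\[
 \cdots\xrightarrow{\ \partial\ }C_2(X)\xrightarrow{\ \partial\ }C_1(X)
 \xrightarrow{\ \partial\ }C_0(X)\xrightarrow{\ \eta\ }k\longrightarrow0.
\]
\end{Proposition}

\begin{proof}
The faces and flats contained in $X$ are those of the arrangement
$\{H\cap X\mid H\in\Arr,\ H\not\supset X\}$ in $X$. So assume that
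$X=\mathbb R^d$, write $C=C(X)$, and induct on the number of hyperplanes.
If there are none, then $\mathbb R^d$ is the only face and the claim is
clear.

Otherwise, delete a hyperplane $H$ to get an arrangement $\Arr'$. Call a
flat of $\Arr$ \emph{old} if it is a flat of $\Arr'$, and \emph{new} if
it is not. Form the complex $(C',\partial')$ of $\Arr'$ with the same
orientations on the old flats. Each face $x$ of $\Arr$ lies in a unique
face $x'$ of $\Arr'$. Define a linear surjection $\pi:C\to C'$ by
\[
 \pi(x)=\begin{cases}
  x',&\text{if $\supp(x)$ is old},\\
  0,&\text{if $\supp(x)$ is new},
 \end{cases}
\]
and let $N$ be the span of the faces of new support.

\emph{The kernel of $\pi$ is an exact subcomplex.} Consider a face of
$\Arr'$, with support $W$. If it is contained in $H$ or disjoint from
$H$, then it is a face of $\Arr$ with the same support. If not, then $H$
cuts it into three faces: a face $y$ of support $Y=W\cap H$, and the
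faces $y_W^+$ and $y_W^-$. A hyperplane of $\Arr'$ containing $y$
contains $y'$, and hence $W$. So $Y$ is new and $W$ is the only old flat
covering $Y$. This gives
\[
 \partial y\equiv y_W^+-y_W^-\pmod N.
\]
Every face of new support arises in this way, and $\ker\pi$ has a basis
consisting of these faces $y$ and the differences $y_W^+-y_W^-$. It
follows that $\ker\pi=N\oplus\partial N$ and that $\partial$ is injective
on $N$. Since $\partial^2=0$, the kernel is an exact subcomplex.

\emph{The map $\pi$ is a chain map.} On $N$ both $\pi\partial$ and
$\partial'\pi$ vanish. Suppose $y$ has old support $Y$ and
$W\gtrdot Y$. If $W$ is new, then $\pi(y_W^\pm)=0$. If $W$ is old, then
$\pi(y_W^\pm)=(y')_W^\pm$, since both faces can be computed from the same
point $p+tq$. Summing over $W$ gives $\pi\partial y=\partial'\pi y$.

Thus $\pi$ induces an isomorphism on homology. It commutes with $\eta$
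because $\mathbb R^d$ is old, so exactness for $\Arr'$ implies exactness
for $\Arr$.
\end{proof}

\section{The Quiver of the Face Semigroup Algebra}
\label{section: quiver}

This section shows that $m$ also generates $M$ freely on the right, and
deduces the presentation of $k\FF$.

\subsection{The Presentation}

\begin{Lemma}\label{right free}
The map $\psi:B\to M$ given by $\psi(b)=mb$ is bijective.
\end{Lemma}

\begin{proof}
The map $\psi$ sends $B\eps_X$ into $k\FF_X$, and it suffices to prove
that each of these restrictions is bijective. Induct on $\dim X$. Write
$P_p=P_p(X)$ and $C_p=C_p(X)$. Then $\psi:P_p\to C_p$ commutes with
$\partial$, and by induction it is bijective for $p\geq1$.

A path of positive length starting at $X$ begins with an arrow
$\alpha_{YX}$, and $\alpha_{YX}=\eps_Y\delta_X$. This gives the first of
the equalities
\[
 B\eps_X=k\eps_X+\partial P_1,\qquad k\FF_X=km_X\oplus\partial C_1,
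\]
and Proposition \ref{exact} gives the second. Since $\psi(\eps_X)=m_X$
and $\psi(\partial P_1)=\partial C_1$, the restriction is surjective.

Suppose $\psi(\lambda\eps_X+\partial b)=0$, with $\lambda\in k$ and
$b\in P_1$. Then $\lambda=0$ and $\partial\psi(b)=0$. By Proposition
\ref{exact}, $\psi(b)$ lies in $\partial C_2=\psi(\partial P_2)$. As
$\psi$ is injective on $P_1$, it follows that $b\in\partial P_2$. Hence
$\partial b=0$.
\end{proof}

\begin{Theorem}\label{presentation}
The equation $\varphi(b)\cdot m=mb$ defines an isomorphism of algebras
$\varphi:B\to k\FF$. The elements $r_{ZX}$ form a minimal set of
relations. In particular, $k\FF$ depends only on $\LL$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{left free} and \ref{right free}, $\varphi$ is a well
defined linear bijection, and $\varphi(1)=1$. By Lemma \ref{bimodule},
\[
 \varphi(b)\varphi(c)\cdot m=\varphi(b)\cdot(mc)
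 =(\varphi(b)\cdot m)c=mbc=\varphi(bc)\cdot m,
\]
so $\varphi(b)\varphi(c)=\varphi(bc)$.

Every path of length two in the ideal's generators other than $r_{ZX}$
has a pair of endpoints different from $(X,Z)$. So no element of the
ideal they generate involves a path of length two from $X$ to $Z$, and
$r_{ZX}$ cannot be omitted.
\end{proof}

\begin{Remark}
Nothing so far uses division in $k$. So the isomorphism holds over every
commutative ring, which recovers the case of central arrangements in the
integral presentation of \cite{Steinberg2026}.
\end{Remark}

\subsection{Idempotents and Projective Modules}

Since $\QQ$ has no oriented cycles, $\eps_XB\eps_X=k\eps_X$. So the
elements $e_X=\varphi(\eps_X)$ form a complete system of primitive
orthogonal idempotents of $k\FF$. The identity
$\psi(bc)=\varphi(b)\cdot\psi(c)$ shows that $k\FF_X\cong k\FF e_X$.
Hence the $k\FF_X$ are the projective indecomposable modules.

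The next result is not needed later. It shows that $\varphi$ is induced
by the map defined in \cite[\S8.3]{Saliola}. The two versions given there
correspond to taking $m_X$ to be a face or an average of faces.

\begin{Proposition}
For $X\in\LL$, $Y\lessdot X$ and $y\in\FF_Y$,
\[
 e_X=m_X-\sum_{W>X}m_Xe_W,\qquad \varphi(\alpha_{YX})=e_YD(y)e_X,
\]
where $D(y)=\sum_{W\gtrdot Y}(y_W^+-y_W^-)\in k\FF$.
\end{Proposition}

\begin{proof}
By Lemma \ref{left free} it suffices to apply both sides to $m$. Since
$e_W\cdot m=m_W$, the first formula is the equation
$m_X\cdot m=m_X+\sum_{W>X}m_X\cdot m_W$. It shows that $e_Y-m_Y$ is a
combination of faces of support greater than $Y$, so
$e_Y\cdot y=m_Y$. Also, $D(y)\cdot m_X=y\alpha_{YX}$. Therefore,
\[
 e_YD(y)e_X\cdot m=e_Y\cdot(y\alpha_{YX})=m_Y\alpha_{YX}=m\alpha_{YX}.
 \qedhere
\]
\end{proof}

\section{The Ext-algebra of the Face Semigroup Algebra}
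\label{section: ext}

This section reads the homological properties of $k\FF$ from the
complexes $P(X)$. Identify $k\FF$ with $B$ by means of $\varphi$.

\subsection{The Koszul Property}

The relations are homogeneous, so $B$ is graded by path length. The ideal
$B_{>0}$ is nilpotent and $B_0\cong k^{\LL}$. So the simple modules are
the one dimensional modules $k_X=B\eps_X/B_{>0}\eps_X$, for $X\in\LL$.

A graded algebra with $B_0$ semisimple is \emph{Koszul} if $B_0$ has a
resolution by graded projective modules and maps of degree zero in which
the $p$-th term is generated in degree $p$.

\begin{Theorem}\label{koszul}
For each $X\in\LL$ the complex $P(X)$ is a projective resolution of
$k_X$. With the grading by path length, $k\FF$ is a Koszul algebra.
\end{Theorem}

\begin{proof}
The terms of $P(X)$ are projective. The maps $\partial$ are right
multiplications, so they are morphisms of left modules. By Lemma
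\ref{right free} the complex $P(X)$ is isomorphic to $C(X)$, so by
Proposition \ref{exact} it is exact in positive degrees. Its homology in
degree zero is $B\eps_X/\partial P_1(X)=k_X$.

Shift the grading of $P_p(X)$ so that its generators $\eps_Y$ have degree
$p$. Since $\delta_X$ has degree one, $\partial$ then has degree zero.
The direct sum of the $P(X)$ is the required resolution of
$B_0=\bigoplus_Xk_X$.
\end{proof}

\subsection{The $\Ext$-algebra}

The \emph{incidence algebra} $I(\LL^*)$ has a basis of pairs $(X,Y)$ with
$X\geq Y$ in $\LL$. The product $(X,Y)(Y',Z)$ is $(X,Z)$ if $Y=Y'$ and is
$0$ otherwise. The \emph{$\Ext$-algebra} of $B$ is
$\bigoplus_{p,X,Y}\Ext^p_B(k_X,k_Y)$ under the Yoneda product, which is
computed by lifting cocycles to maps of resolutions and composing them.
Here the product is written from left to right, so that a class from $X$
to $Y$ times a class from $Y$ to $Z$ is a class from $X$ to $Z$.

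\begin{Theorem}\label{ext}
The space $\Ext^p_{k\FF}(k_X,k_Y)$ is one dimensional if $Y\leq X$ and
$p=\dim X-\dim Y$, and is zero otherwise. In particular, $\QQ$ is the
$\Ext$-quiver of $k\FF$. The $\Ext$-algebra of $k\FF$ is isomorphic to
$I(\LL^*)$.
\end{Theorem}

\begin{proof}
The space $\Hom_B(B\eps_Z,k_Y)\cong\eps_Zk_Y$ is $k$ if $Z=Y$ and is zero
otherwise. So $\Hom_B(P(X),k_Y)$ is zero unless $Y\leq X$, in which case
it is a single copy of $k$ in degree $\dim X-\dim Y$. This proves the
first claim. For $Y\leq X$ let $\xi_{XY}$ be the class of the cocycle
that is the quotient map $B\eps_Y\to k_Y$ on the summand $B\eps_Y$ and is
zero on the other summands.

The summands $B\eps_Z$ of $P(X)$ with $Z\not\leq Y$ form a subcomplex,
because $\partial$ maps $B\eps_Z$ into summands indexed by flats
containing $Z$. The quotient is $P(Y)$, shifted by $\dim X-\dim Y$, and
the projection $P(X)\to P(Y)$ lifts $\xi_{XY}$. For $Z\leq Y\leq X$, the
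composite of the projections $P(X)\to P(Y)\to P(Z)$ is the projection
$P(X)\to P(Z)$. Hence $\xi_{XY}\xi_{YZ}=\xi_{XZ}$, and
$(X,Y)\mapsto\xi_{XY}$ is an isomorphism of algebras.
\end{proof}

The quadratic dual of any finite dimensional Koszul algebra is isomorphic
to the opposite of its $\Ext$-algebra when the Yoneda product is written
from right to left \cite[Theorem 2.10.1]{BGS}. That opposite is the
algebra just computed. So in this language, Theorem \ref{ext} says that
the Koszul dual of $k\FF$ is $I(\LL^*)$.

\subsection{Cartan Invariants}

\begin{Corollary}
If $Z\leq X$, then $\dim e_Zk\FF e_X=|\mu(Z,X)|$, where $\mu$ is the
M\"obius function of $\LL$. Otherwise $e_Zk\FF e_X=0$.
\end{Corollary}

\begin{proof}
Put $c_{ZY}=\dim\eps_ZB\eps_Y$, which is zero unless $Z\leq Y$. Multiply
the resolution $P(X)$ of $k_X$ on the left by $\eps_Z$ and take the
alternating sum of dimensions. This shows that
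\[
 \sum_{Z\leq Y\leq X}(-1)^{\dim Y-\dim Z}c_{ZY}
\]
is $1$ if $Z=X$ and $0$ if $Z<X$, which is the recursion defining
$\mu(Z,Y)$.
\end{proof}

The results of \cite{Saliola} on Hochschild (co)homology and poset
cohomology are deduced there from the theorems proved above, and are not
revisited here.

\section{Future Directions}

Only central real arrangements have been treated, whereas the results of
\cite{MSS,Steinberg2026} cover a larger class of left regular bands.
Lemma \ref{left free} uses nothing but \eqref{band}, so it holds for
every finite left regular band with identity. Lemma \ref{right free} and
Theorem \ref{presentation} use the geometry only through Lemma
\ref{bimodule} and Proposition \ref{exact}. It would be interesting to
know which other left regular bands admit a deletion argument like that
of Section \ref{section: exact}, since for these the topology could be
avoided as well.

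\end{document}
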